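\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{Note}{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\title[A completeness criterion]{A completeness criterion for the Schr\"odinger operator with an imaginary potential on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the root functions of the operator $-d^2/dx^2+cV(x)$ on $\bR_+$, where $V$ is analytic, regularly varying, and increases to infinity, possibly very slowly. For $\Re c>0$ they are always complete. For purely imaginary $c$, under a mild non-oscillation condition, they are complete if and only if $\int^\infty xV'(x)^2\,dx=\infty$. In particular, for $V=\log^\beta(e+x)$ completeness holds exactly when $\beta\ge1/2$. For $\Re c<0$ and slowly varying $V$ they are never complete.
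\end{abstract}

\maketitle

\section*{Introduction}

This paper is devoted to the operator
\begin{equation}\label{eq:L}
\cL=-\frac{d^2}{dx^2}+cV(x),\qquad c\in\bC\setminus\bR,
\end{equation}
in $L_2(\bR_+)$, with the Dirichlet or the Neumann condition at zero. The function $V$ increases to $+\infty$, so the spectrum is discrete. We ask how slowly $V$ may grow before the root functions cease to be complete.

We call $V$ \emph{admissible of index} $\alpha\ge0$ if it is holomorphic for $\Re z>0$, is real on $\bR_+$ with $V'>0$, $V(+0)=0$, $V(+\infty)=+\infty$, and for some $\delta>0$
\begin{equation}\label{eq:adm}
\frac{zV''(z)}{V'(z)}\to\alpha-1\quad(z\to\infty),\qquad V'(z)=O(|z|^{\delta-1})\quad(z\to0),
\end{equation}
uniformly in every sector $|\arg z|\le\theta<\pi/2$. The normalization $V(+0)=0$ only shifts the spectrum. The functions $x^\alpha$ and $x^\alpha\log(e+x)$ have index $\alpha>0$. The functions $\log^\beta(e+x)-1$ and $\log\log(e+x)$ have index zero. When $c$ is purely imaginary we also assume that
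\begin{equation}\label{eq:reg}
\text{the limit}\quad \nu=\lim_{x\to\infty}\frac{d\log(xV'(x))}{d\log V(x)}\quad\text{exists, finite or infinite.}
\end{equation}
This is automatic if $\alpha>0$ (then $\nu=1$), and it holds for all functions built from powers, exponentials and logarithms.

The main result, contained in Theorems 1 and 2, is as follows: {\sl for $\Re c=0$ the root functions of $\cL$ are complete in $L_2(\bR_+)$ if and only if}
\begin{equation}\label{eq:crit}
\int_1^\infty xV'(x)^2\,dx=\infty .
\end{equation}
The same theorems show that the imaginary axis is the dividing line for $c$: {\sl if $\Re c>0$, the root functions are complete for every admissible $V$, however slowly it grows; if $\Re c<0$ and $\alpha=0$, they are incomplete.} In all the incomplete cases the defect is infinite.

Thus the critical rate of growth of an imaginary potential is $\sqrt{\log x}$. The root functions of $-d^2/dx^2+i\log^\beta(e+x)$ are complete for $\beta\ge1/2$ and incomplete for $0<\beta<1/2$. Those of $-d^2/dx^2+c\log\log(e+x)$ are complete exactly when $\Re c>0$.

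The general theory of Keldysh \cite{Ke} and Lidskii \cite{Li} gives completeness when $V$ grows at least like $x^\alpha$ and $|\arg c|<2\pi\alpha/(2+\alpha)$; see also \cite{Da}, \cite{AH} and \cite[Theorem 2]{SS}. For $c=i$ this requires $\alpha>2/3$, and Almog \cite{Al} asked what happens for the potentials $ix^\alpha$ with $0<\alpha\le2/3$. The works closest to ours are those of Savchuk and Shkalikov \cite{SS}, who enlarged the angle from $2\pi/3$ to $5\pi/6$ for $V=x$, and of Tumanov \cite{T1,T2}, who enlarged it for $V=x^\alpha$, $0<\alpha<2$. Tumanov's angle is less than $\pi\alpha$, so it does not reach $c=i$ when $\alpha\le1/2$. Theorem 1 includes completeness for all the potentials $ix^\alpha$, but \eqref{eq:crit} shows that the boundary of completeness lies far below every power.

For $\alpha=0$ the resolvent of $\cL$ belongs to no Schatten class, and the Keldysh--Lidskii theorem does not apply for any non-real $c$. Pseudomodes and resolvent norms have been studied for very general complex potentials, including logarithmic ones; see \cite{KS,AS}. We know of no earlier result on completeness in this range.

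As in \cite{SS,T1,T2}, we attach to a function orthogonal to the root functions a scalar entire function $F$, and bound it by $e^{M(\la)}$, where $M$ is a WKB action. In those papers this bound is combined with the Phragm\'en--Lindel\"of principle. We use a second property of $F$: after a small correction it becomes as small as $e^{-M}$ on one side of the numerical range, and its $\bar\partial$-derivative is equally small. The correction is in the spirit of pseudoanalytic continuation \cite{Dy}. We multiply the corrected function by the reflection of $F$ in a suitable curve, and the two exponentials cancel. This explains \eqref{eq:crit}. For $c=i$ and $\alpha=0$, the quantity $(\Re\la)^2$ decreases along the gradient lines of $M$ by approximately $\int xV'^2dx$. If these lines reach the boundary of the numerical range, the reflection argument applies. If they do not, we construct annihilating functions along them, using H\"ormander's theorem.

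The case $\Re c<0$, $\alpha>0$ is not considered here. Analyticity of $V$ is used in both theorems, and we make no claim for general monotone potentials.

\section{Definition of the operator $\cL$ and basic estimates}

After complex conjugation and multiplication of $V$ by a positive constant we may assume that
\[
c=c_0+i,\qquad \gamma=\arg c\in(0,\pi).
\]
Put $l(y)=-y''+cVy$. The domain of $\cL$ consists of all $y\in L_2(\bR_+)\cap W^2_{2,loc}$ that satisfy the boundary condition and have $l(y)\in L_2(\bR_+)$. We write
\[
\la=a+ib=\eta+cb,\qquad \eta=a-c_0b,\qquad S=\{\la:\ b\ge0,\ \eta\ge0\}.
\]
Thus $S$ is the sector $0\le\arg\la\le\gamma$. The letters $C,N$ denote large constants that may change from line to line. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors.

\begin{Proposition}\label{pr:op}
The operator $\cL$ has compact resolvent, $\|(\cL-\la)^{-1}\|\le1/\dist(\la,S)$ outside $S$, and $\cL$ is symmetric for the bilinear form $\int yz\,dx$. For each $\la$ the equation $l(\psi)=\la\psi$ has a solution $\psi\in L_2(\bR_+)$, unique up to a factor. In the half-plane $\Im\la<V(x_0)$ it can be normalized by $\psi'(x_0)-i\psi(x_0)=1$, and is then holomorphic in $\la$.
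\end{Proposition}

\begin{proof}
The form $e^{-i\gamma/2}(\|y'\|^2+c\|V^{1/2}y\|^2)$ is closed and sectorial, and its domain is compactly embedded in $L_2$. Suppose that $y,l(y)\in L_2$. Multiplying $l(y)$ by $e^{-i\gamma/2}\chi^2\bar y$, with cut-off functions $\chi$, and taking real parts, we find $y',V^{1/2}y\in L_2$. Hence $e^{-i\gamma/2}\cL$ is the operator associated with this form \cite[Ch.~VI]{Ka}, and the first assertions follow. The same argument applies on $(x_0,\infty)$ with the condition $y'(x_0)=iy(x_0)$. The numerical range of that operator lies in $\Im\la\ge V(x_0)$, which gives the assertions about $\psi$.
\end{proof}

Put $\eps(x)=xV'(x)$ and $\kappa(x)=\eps(x)/V(x)$. By \eqref{eq:adm} and Karamata's theorem \cite{BGT}, $\eps$ and $V$ are regularly varying of index $\alpha$, while $\kappa$ is slowly varying and tends to $\alpha$. Integrating \eqref{eq:adm} we obtain, as $t\to\infty$,
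\begin{equation}\label{eq:rv}
\begin{gathered}
\frac{V'(tz)}{V'(t)}\to z^{\alpha-1},\qquad
\frac{V(tz)-V(t)}{\eps(t)}\to V_\infty(z):=\int_1^z w^{\alpha-1}dw,\\
\frac1{\kappa(t)}\log\frac{V(te^\zeta)}{V(t)}\to\zeta,
\end{gathered}
\end{equation}
locally uniformly for $\Re z>0$ and $|\Im\zeta|<\pi/2$. We use Potter's bounds for regularly varying functions freely. They give $\eps(x)=x^{\alpha+o(1)}$, $\kappa(x)=x^{o(1)}$, and
\begin{equation}\label{eq:potter}
\eps(X)\frac{X-y}{X}\lesssim V(X)-V(y)\lesssim\eps(X)\Big(\frac Xy\Big)^{1/4},\qquad 0<y\le X,\quad X\ge1.
\end{equation}

For $b\ge0$ define $X=X(b)$ by $V(X)=b$, and put $P=2+|\la|+X$. For $\la\in S$ let
\begin{gather*}
q(x)=\la-cV(x),\qquad k(x)=\sqrt{q(x)},\quad \Re k\ge0,\\
\Phi(x,\la)=\int_0^x\Im k(y)\,dy,\qquad M(\la)=\Phi(X,\la).
\end{gather*}
The function $\Phi(\cdot,\la)$ increases on $[0,X]$ and then decreases, so $M$ is its maximum.

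\begin{Proposition}\label{pr:M}
Let $\alpha\le2/3$, $\la\in S$, $|\la|\ge1$. If $X\ge1$ and $\eps=\eps(X)$, then $M(\la)-\Phi(X-1,\la)\le C$ and, inside $S$,
\begin{equation}\label{eq:M}
M\asymp\frac{X\eps}{(\eta+\eps)^{1/2}},\qquad
-\frac{\partial M}{\partial a}\gtrsim\frac{X\eps}{(\eta+\eps)^{3/2}},\qquad
0\le\frac{\partial M}{\partial b}\lesssim\frac{X}{(\eta+\eps)^{1/2}}.
\end{equation}
If $b$ is bounded, so is $M$. For $y\ge1$,
\begin{equation}\label{eq:Phi}
\Phi(y,\la)\gtrsim\sqrt{y/|\la|}\quad\text{if }y\le X,\qquad
M(\la)-\Phi(y,\la)\gtrsim\sqrt{y/|\la|}\quad\text{if }y\ge2X.
\end{equation}
\end{Proposition}

\begin{proof}
On $[0,X]$ we have $q=\eta+c\Delta$, where $\Delta=b-V\ge0$. Hence $|q|\asymp\eta+\Delta$, $\Re k\asymp|q|^{1/2}$, and $\Im k=\Delta/(2\Re k)\lesssim\Delta^{1/2}$. Since $V'$ is bounded at infinity, this proves both statements about boundedness. Further,
\[
\frac{\partial M}{\partial a}=-\int_0^X\frac{\Im k}{2|q|}\,dy,\qquad
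\frac{\partial M}{\partial b}=\int_0^X\frac{\Re k}{2|q|}\,dy .
\]
The upper bounds in \eqref{eq:M} follow from \eqref{eq:potter}. The lower bounds come from the interval $[X/4,X/2]$, on which $\Delta\asymp\eps$. Finally, $|\Im k|\ge|b-V|/(2|q|^{1/2})$ everywhere. On $[y/2,y]$ we have $|q|\lesssim|\la|y^{3/4}$, and $\int_{y/2}^y|b-V|\gtrsim y\eps(y)\gtrsim y^{7/8}$. This gives \eqref{eq:Phi}.
\end{proof}

We shall need the following form of the WKB approximation. Let $\Sigma$ be the sector $-\pi/3\le\arg z\le0$.

\begin{Proposition}\label{pr:wkb}
Let $\la$ range over a subset of $S$ on which, uniformly in $z\in\Sigma$,
\begin{equation}\label{eq:W}
-\frac{7\pi}6\le\arg q(z)\le\frac{7\pi}{12},\qquad\text{and}\quad |q(z)|\gtrsim\eps(|z|)\ \text{ for }|z|\ge1 .
\end{equation}
Then for large $|\la|$ the equation $l(y)=\la y$ has a solution $y_-$ with
\begin{equation}\label{eq:ypm}
y_-(0)=1,\qquad y_-'(0)=-i\sqrt\la\,g_-,\qquad |y_-(x)|\le C(|\la|+x)^Ne^{\Phi(x,\la)}\quad(x\ge0),
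\end{equation}
where $\Re g_-\ge1/3$ and $|g_-|\le3$. If \eqref{eq:W} holds for $\overline{q(\bar z)}$, there is a solution $y_+$ with the same properties, with $-i$ and $\Phi$ replaced by $i$ and $-\Phi$. On open sets of $\la$ these solutions are holomorphic in $\la$.
\end{Proposition}

\begin{proof}
Define $k=\sqrt q$ in $\Sigma$ by means of the argument in \eqref{eq:W}, and put $\beta=k'/2k=-cV'/4q$. If $\rho'=2ik\rho+\beta(1-\rho^2)$, then
\[
y=k^{-1/2}(1+\rho)\exp\int_0^x(-ik+\beta\rho)\,dt
\]
solves $l(y)=\la y$, and $y'/y=-ik(1-\rho)/(1+\rho)$. We find $\rho$ from the equation
\[
\rho(z)=-\int_z^\infty\exp\Big(-2i\int_z^wk\Big)\beta(w)\big(1-\rho(w)^2\big)\,dw,\qquad z\in\Sigma,
\]
integrating along the ray $z+e^{-i\pi/3}\bR_+$. By \eqref{eq:W}, the exponential has modulus at most $\exp(-C^{-1}\int_z^w|k||dw|)$. Also $|\beta(w)|\lesssim1/|w|$ for $|w|\ge1$. Hence the integral of the modulus of the kernel is at most
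\[
\int_{|w|\le R}|\beta||dw|+C\sup_{|w|\ge R}|\beta/k|\le\frac{C_R}{|\la|}+C\sup_{t\ge R}\frac1{t\,\eps(t)^{1/2}} .
\]
This is less than $1/4$ if first $R$ and then $|\la|$ are large. So the equation defines a contraction of the ball $|\rho|\le1/2$ in the space of functions continuous in $\Sigma$ and holomorphic inside. The fixed point depends holomorphically on $\la$. Since $\int_0^x|\beta|\le C\log(2+x)$, we obtain \eqref{eq:ypm}. The construction of $y_+$ is symmetric.
\end{proof}

Let $s(x,\la)$ be the solution of $l(s)=\la s$ whose Cauchy data at zero are $(0,1)$ in the Dirichlet case and $(1,0)$ in the Neumann case. For $f\in L_2(\bR_+)$ put $u(\cdot,\la)=(\cL-\la)^{-1}f$. Define $F(\la)$ to be $u'(0,\la)$ in the Dirichlet case and $u(0,\la)$ in the Neumann case. Green's formula gives
\begin{equation}\label{eq:F}
F(\la)W(\la)=\int_0^\infty\psi f\,dx,\qquad W=\psi s'-\psi's .
\end{equation}
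Here $W$ equals $\psi(0)$ or $-\psi'(0)$. We say that $f$ is an \emph{annihilator} if $\int fy\,dx=0$ for all root functions $y$. The root functions are complete exactly when zero is the only annihilator.

\begin{Proposition}\label{pr:apriori}
Let $c_0\ge0$, and let $f$ be an annihilator with $\|f\|=1$. Then $u(x,\la)$, $u'(x,\la)$ and $F(\la)$ are entire in $\la$, and the following estimates hold.

{\rm(a)} If $\la\notin S$, then $|u(x)|+|u'(x)|\le C_x(1+|\la|)(1+1/\dist(\la,S))$.

{\rm(b)} If $\eta\le0$ and $b\ge V(1)$, then $|u(x)|+|u'(x)|\le CP^N$ for $0\le x\le X$.

{\rm(c)} If $t$ is large, $|b|\le V(t)$ and $|\la|\le|c|V(t)$, then $\log|F(\la)|\le CtV(t)^{1/2}/\kappa(t)$.
\end{Proposition}

\begin{proof}
The Riesz projections of $\cL$ are symmetric for the bilinear form, so they annihilate $f$, and $u$ is entire. The differential equation gives the local estimate
\begin{equation}\label{eq:loc}
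|u(x)|+|u'(x)|\le C(1+|\la|+V(x+1))(\|u\|+\|f\|),
\end{equation}
which proves (a).

For (b) we may assume $\|u\|\ge1$. Apply $\Re-c_0\Im$ to the identity $((\cL-\la)u,u)=(f,u)$. Since $\eta\le0$, we get $\|u'\|^2\le|c|\|u\|$. Let $\chi$ be zero on $[0,2X]$, one on $[3X,\infty)$, and linear in between. Testing the equation with $\chi u$ and taking imaginary parts, we get
\[
\int\chi(V-b)|u|^2\le\|u\|+\|u'\|\|u\|\lesssim\|u\|^{3/2}.
\]
On the support of $\chi$ we have $V-b\gtrsim\eps(X)\gtrsim1/X$. Therefore
\[
\|u\|^2\lesssim\|u\|^2_{L_2(3X,\infty)}+X^2\|u'\|^2\lesssim X^2\|u\|^{3/2}.
\]
Thus $\|u\|\lesssim X^4$, and \eqref{eq:loc} applies.

For (c) put $R=V(t)$, $x_0=2t$ and $h=V(x_0)-R\asymp\eps(t)$. Consider $\psi(x,\mu)$, normalized as in Proposition \ref{pr:op}, for $\mu$ in the disc with centre $\mu_0=a-iR$ and radius $2R+h/2$. We have
\[
\Im(\psi'\bar\psi)(x_0)=-\int_{x_0}^\infty(V-\Im\mu)|\psi|^2\,dx<0.
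\]
Hence $|\psi(x_0)|^2+|\psi'(x_0)|^2\le|\psi'(x_0)-i\psi(x_0)|^2=1$ and $\int_{x_0}^\infty|\psi|^2\le2/h$. By Gronwall's inequality, $\|\psi\|$, $|\psi(0)|$ and $|\psi'(0)|$ do not exceed $\exp(Ct\sqrt R)$. At $\mu=\mu_0$ the same identity on $(0,\infty)$, together with the local estimate for $\psi$ at $x_0$, gives $|\psi(0)\psi'(0)|\ge R\|\psi\|^2\gtrsim1/R$. So $|W(\mu_0)|\ge\exp(-Ct\sqrt R)$. By Jensen's formula and \eqref{eq:F}, the mean of $\log^+|F|$ over the boundary circle is at most $Ct\sqrt R$. The Poisson kernel at $\la$ is $O(R/h)$, which proves (c).
\end{proof}

\section{Completeness theorem}

\begin{Theorem}
Let $V$ be admissible. Suppose that either $\Re c>0$, or $\Re c=0$ and conditions \eqref{eq:reg}, \eqref{eq:crit} hold. Then the root functions of $\cL$ are complete in $L_2(\bR_+)$.
\end{Theorem}

\begin{proof}
Suppose that $f$ is an annihilator with $\|f\|=1$. It is enough to prove that $F$ is a polynomial. Indeed, $u(x,\cdot)$ is then an entire function of order at most $1/2$, because it solves a Cauchy problem with polynomial data. By Proposition \ref{pr:apriori}(a) and the Phragm\'en--Lindel\"of principle it is a polynomial. As $\la\to-\infty$ we have $\|u\|\le1/|\la|$ and $\|u'\|^2\le1/|\la|$, so $u(x,\la)\to0$. Hence $u=0$ and $f=0$, a contradiction.

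If $\alpha>0$, Proposition \ref{pr:apriori}(c) shows that $F$ has order at most $1/2+1/\alpha$. The Phragm\'en--Lindel\"of principle then settles the classical case $\gamma<2\pi\alpha/(2+\alpha)$. We may therefore assume the opposite inequality. Since $\gamma\le\pi/2$, it implies
\begin{equation}\label{eq:alpha}
\alpha\le2/3,\qquad 3\pi\alpha/4\le\gamma .
\end{equation}

The argument has five steps. In the first we bound $F$ by $e^M$. In the second we construct a correction $E$ of $F$ whose values on the ray $\arg\la=\gamma$, and whose $\bar\partial$-derivative, are of size $e^{-M}$. In the third we construct curves such that reflection in them decreases $M$. In the fourth we estimate the integral of $|F|^2$ along these curves. In the fifth we conclude that $F$ is a polynomial.

\step1 We prove that
\begin{equation}\label{eq:upper}
|F(\la)|\le CP^Ne^{M(\la)},\qquad\la\in S.
\end{equation}
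Only large $|\la|$ matter. Write $\la=cV(t)e^{-i\phi\kappa(t)}$, where $0\le\phi\kappa(t)\le\gamma$. Fix $\theta_1=0.35\pi$ and $\theta_2=0.37\pi$.

First let $\phi\ge\theta_1$. We verify \eqref{eq:W}. Let $z=\tau e^{-i\theta}$ with $0\le\theta\le\pi/3$. For bounded $\tau$ we have $q=\la(1+o(1))$. For large $\tau$, \eqref{eq:rv} gives $q=\la(1-e^\omega)$, where
\[
\omega=\log\frac{V(\tau)}{V(t)}+i\big(\phi\kappa(t)-\theta\kappa(\tau)\big)+o(\kappa(\tau)),\qquad\Im\omega\le\frac\pi2+o(1).
\]
Fix a large $K$. If $\alpha>0$, or if $1/K\le\tau/t\le K$, then $\kappa(\tau)\sim\kappa(t)$, and so $\Im\omega\ge\kappa(\tau)/25$. In the remaining case $\kappa(\tau)$ is small, $|\Re\omega|\ge\frac12\kappa(\tau)\log K$, and $\Im\omega\ge-2\kappa(\tau)$. In both cases
\[
|1-e^\omega|\gtrsim\kappa(\tau)|e^\omega|,\qquad-\pi-\frac\pi{12}\le\arg(1-e^\omega)\le\frac\pi{12}.
\]
Since $|\la e^\omega|\asymp V(\tau)$ and $0\le\arg\la\le\pi/2$, this is \eqref{eq:W}. By \eqref{eq:ypm} and \eqref{eq:Phi} we have $\|y_-\|\le CP^Ne^M$. We may thus take $\psi=y_-$ in \eqref{eq:F}. Then $|W|\gtrsim1$, and \eqref{eq:upper} follows.

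It remains to treat $0\le\phi\le\theta_1$. The last functions in \eqref{eq:rv} are real on the real axis and converge to the identity. By Hurwitz's theorem, each such $\la$ therefore equals $cV(z)$ for some $z$ with $-\theta_1-o(1)\le\arg z\le0$.

Consider the subharmonic function $h(z)=\log^+|F(cV(z))|$ in the sector $-\theta_2\le\arg z\le0$. For large $z$ in this sector, \eqref{eq:rv} and \eqref{eq:alpha} give $cV(z)\in S$ and $\Im(cV(z))\le|V(z)|\le V(2|z|)$. Put $\sigma=1+\alpha/2$, so that $\sigma\theta_2<\pi/2$. Proposition \ref{pr:apriori}(c) gives $h(z)\le|z|^{\sigma+o(1)}$. Hence $h$ is majorized by the Poisson integral of its boundary values. On the ray $\arg z=0$ we have $h=O(\log|z|)$, by Proposition \ref{pr:apriori}(b). On the ray $\arg z=-\theta_2$ we have $h\le M(cV(z))+O(\log|z|)$, by the case already proved.

Let $\fm(t)=t\eps(t)^{1/2}$. This function is regularly varying of index $\sigma$. By \eqref{eq:rv}, \eqref{eq:potter} and dominated convergence, uniformly for $0\le\theta\le\theta_2$,
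\[
\frac{M(cV(te^{-i\theta}))}{\fm(t)}\to\mu(\theta):=\int_{\{y>0:\ \Im Q>0\}}\Im\sqrt Q\,dy,\qquad Q=c\big(V_\infty(e^{-i\theta})-V_\infty(y)\big).
\]
By \eqref{eq:alpha}, $\Im Q>0$ for small $y$, so $\mu>0$. The derivative $\partial_\theta Q=-ice^{-i\alpha\theta}$ lies in the closed fourth quadrant. In the upper half-plane $\Im\sqrt Q$ decreases in $\Re Q$ and increases in $\Im Q$, so $\mu$ is non-increasing. Dominated convergence in the Poisson integral now gives
\[
h(te^{-i\theta})\le\fm(t)\Big(\mu(\theta_2)\frac{\sin\sigma\theta}{\sin\sigma\theta_2}+o(1)\Big),
\]
uniformly for $0\le\theta\le0.36\pi$. For large $t$ the right side is less than $M(cV(te^{-i\theta}))$. This completes the proof of \eqref{eq:upper}.

\step2 From now on $b_0$ is a sufficiently large fixed number. Let $\la\in S$, $b\ge b_0$ and $0\le y\le X-1$. We have
\[
\Im(s'\bar s)(y)=\int_0^y(V-b)|s|^2dx\le0,\qquad\text{hence}\qquad|s'-is|^2\ge|s|^2+|s'|^2 .
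\]
Put $Y=s'-iks$. Taking the imaginary part of $Y\bar s$, we get $|Y|\ge|s|\Re k\gtrsim|ks|$. Since $Y'=-ikY-ik's$, it follows that $|Y'/Y+ik|\lesssim|k'/k|$. Moreover,
\[
|k(y)|^2\ge b-V(y)\ge V(y+1)-V(y)\gtrsim(1+y)^{-2},\qquad
\int_0^y\Big|\frac{k'}k\Big|\,dx\lesssim\log\frac b{b-V(y)} .
\]
Consequently
\begin{equation}\label{eq:s}
\log|s'(y)-is(y)|=\Phi(y,\la)+O(\log(|\la|+y)).
\end{equation}

Define
\[
E_y(\la)=\frac{u'(y,\la)-iu(y,\la)}{s'(y,\la)-is(y,\la)},\qquad E(\la)=E_{X(b)-1}(\la).
\]
The function $E_y$ is holomorphic for $\Im\la>V(y)$, and $E_0=F$. The equations for $u$ and $s$ give
\[
\frac{\partial E_y}{\partial y}=-\frac{f(y)}{s'-is}+\frac{1-q(y)}{(s'-is)^2}\int_0^yfs\,dx .
\]
Since $\Phi$ increases on $[0,X]$, \eqref{eq:s} implies
\[
|\partial_yE_y|\le C(|f(y)|+1)(|\la|+y)^Ne^{-\Phi(y,\la)} .
\]
We draw three conclusions. Integrating in $y$ and using \eqref{eq:Phi}, we get
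\begin{equation}\label{eq:E1}
|F(\la)-E(\la)|\le C|\la|^N .
\end{equation}
Next, $\bar\partial E=\frac i2X'(b)\,\partial_yE_y|_{y=X-1}$ and $\Phi(X-1,\la)\ge M-C$, so
\begin{equation}\label{eq:E2}
|\bar\partial E(\la)|\le CX'(b)\big(|f(X-1)|+1\big)P^Ne^{-M(\la)}.
\end{equation}
Finally, by \eqref{eq:s} and Proposition \ref{pr:apriori}(b),
\begin{equation}\label{eq:E3}
|E(\la)|\le CP^Ne^{-M(\la)}\qquad\text{if }\eta=0 .
\end{equation}

\step3 Put $\mathcal E(b)=\eps(X(b))$. If $c_0>0$, let $j\equiv0$. If $c_0=0$, condition \eqref{eq:crit} says that $\int^\infty\mathcal E(b)\,db=\infty$, and we also know that $\mathcal E(b)\lesssim b$. Hence $-1\le\nu\le1$ in \eqref{eq:reg}, and $\mathcal E$ is regularly varying of index $\nu$. The function $h_0(t)=\min(1,t\mathcal E(t))$ is then slowly varying, and $\int^\infty h_0(t)\,dt/t=\infty$. In this case we put
\[
j(w)=\int_1^\infty\frac{h_0(t)\,dt}{(w+t)^2},\qquad\Re w>0 .
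\]
Then $|j(w)|\le j(\Re w)\le1$, and $j(b)\sim h_0(b)/b$ as $b\to\infty$. So $\int^\infty j(b)\,db=\infty$. In both cases
\begin{equation}\label{eq:j}
|j(w)|\lesssim\min(1,\mathcal E(b))\qquad\text{if }|\Re w-b|\le1,\quad b\ge b_0 .
\end{equation}

Let $J(w)=\int_{b_0}^wj$. Fix a small $\delta>0$ and $r_0=1+c_0b_0$. For $r\ge r_0$ put
\[
Z(w)=r+iw-\frac\delta rJ(w),\qquad A(b)=r-\frac\delta rJ(b).
\]
No constant below, including $\delta$, depends on $r$. Since $\Re(Z'/i)>0$, the map $Z$ is univalent for $\Re w>0$. The function $A(b)-c_0b$ is positive at $b_0$ and decreases to $-\infty$. This is the only place where the divergence in \eqref{eq:crit} is needed. Let $b_*$ be the zero of this function, and let
\[
D=\{\la:\ b_0<b<b_*,\ c_0b<a<A(b)\}.
\]
This is a bounded curvilinear triangle. Its left side lies on the ray $\eta=0$, and its right side is the curve $\Lambda=Z([b_0,b_*])$.

Let $\la\in\overline D$ and $d=A(b)-a\in[0,r]$. The equation $Z(w)=\la$ reads
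\[
w=b+id-\frac{i\delta}r\big(J(w)-J(b)\big).
\]
By \eqref{eq:j} and the contraction principle, it has a solution with $|w-b-id|\le\min(1,d/2)$. Define the reflected point by $\la^*=Z(\bar w)$. Then $\overline{F(\la^*)}$ is holomorphic in $\la$ near $\overline D$, and equals $\overline{F(\la)}$ on $\Lambda$.

Join $\la$ to $\la^*$ by the image of the vertical segment from $w$ to $\bar w$. The length of this segment is between $d$ and $3d$. The velocity of its image is
\[
-iZ'=1+O\big(\delta r^{-1}\min(1,\mathcal E(b))\big).
\]
Along the path, $\eta$ increases and stays below $5r$. The imaginary part changes by $O(\delta\min(1,\mathcal E(b)))$, so $X$ and $\eps=\eps(X)$ change by bounded factors. Since $\eps/(\eta+\eps)\ge\min(1,\eps)/(6r)$, \eqref{eq:M} shows that for small $\delta$ the term with $\partial M/\partial a$ dominates the derivative of $M$ along the path. As $\eta+\eps\lesssim rb$, we obtain
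\begin{equation}\label{eq:refl}
M(\la)-M(\la^*)\gtrsim\frac{d\,X\eps(X)}{(rb)^{3/2}},\qquad\la\in\overline D .
\end{equation}

\step4 Let $m$ be a large integer, to be chosen below, and put
\[
I=I(r)=\int_{b_0}^{b_*}|F(Z(\tau))|^2\tau^{-2m}\,d\tau<\infty .
\]
In this step the exponents $N$ do not depend on $m$, though the constants $C$ may. We claim that for every $n$ there is $N_n$, independent of $m$, such that
\begin{equation}\label{eq:key}
|F(\la^*)|e^{-M(\la)}\le C(rb)^{N_n}X^{-n}\big(1+b^m\sqrt I\big),\qquad\la\in\overline D .
\end{equation}
Note that $P\lesssim rb+X$, both at $\la$ and at $\la^*$.

If $d\ge X^{-1/4}$, the right side of \eqref{eq:refl} is $\gtrsim X^{1/2}(rb)^{-3/2}$. Then \eqref{eq:key} follows from \eqref{eq:upper}.

Let $d<X^{-1/4}$. In the disc $|w'-b|\le X^{-1/8}$ consider the primitive
\[
g(w')=\int_b^{w'}F(Z(\xi))\,d\xi .
\]
The radius of the disc is $o(\eps(X))$. So \eqref{eq:M}, \eqref{eq:upper} and Proposition \ref{pr:apriori}(b) give $|g|\le CP^Ne^{CM(\la)}$ in the disc. On the real diameter we have $|g|\le C(P^N+b^m\sqrt I)$. Indeed, on $[b_0,b_*]$ we use the Cauchy--Schwarz inequality. To the right of $b_*$ we have $\eta\le0$, and to the left of $b_0$ the function $M$ is bounded.

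Apply the two-constants theorem in the two half-discs. For $|w'-b|\le3X^{-1/4}$ the harmonic measure of the semicircle is $O(X^{-1/8})$. Since $b_0$ is large, at such points
\[
|g(w')|\le CP^N\big(1+b^m\sqrt I\big)e^{M(\la)/2}.
\]
As $|\bar w-b|\le2X^{-1/4}$, Cauchy's estimate gives a bound of the same form for $F(\la^*)=g'(\bar w)$. By \eqref{eq:Phi} we have $M(\la)\gtrsim\sqrt{X/|\la|}$, and \eqref{eq:key} follows.

Now put $G(\la)=\overline{F(\la^*)}\,w^{-2m}$, where $w=Z^{-1}(\la)$. This function is holomorphic near $\overline D$, and $|w|^{-2m}\le Cb^{-2m}$. Since $\Im Z'=1$ on the real axis, $I=\Im\int_\Lambda FG\,d\la$. The function $E$ is continuous in $\overline D$ and has integrable first derivatives. The Cauchy--Green formula for $EG$ therefore gives
\[
I\le\int_\Lambda|F-E||G||d\la|+\int_{\partial D\setminus\Lambda}|EG||d\la|+2\iint_D|\bar\partial E||G|\,da\,db .
\]
Take $n=N+2$ in \eqref{eq:key}, where $N$ is the exponent in \eqref{eq:E2} and \eqref{eq:E3}. Then choose $m$ large compared with $N$ and $N_n$. We estimate the terms on the right.

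By \eqref{eq:E1} and the Cauchy--Schwarz inequality, the integral over $\Lambda$ is at most $Cr^N\sqrt I$. On the bottom side of $D$, both $M(\la)$ and $M(\la^*)$ are bounded, so by \eqref{eq:upper} and \eqref{eq:E1} this side contributes at most $Cr^N$. By \eqref{eq:E3} and \eqref{eq:key}, the left side contributes at most $Cr^N(1+\sqrt I)$. By \eqref{eq:E2} and \eqref{eq:key}, the double integral is at most
\[
Cr^N(1+\sqrt I)\int_{X(b_0)}^\infty\big(|f(X-1)|+1\big)X^{-2}\,dX\le Cr^N(1+\sqrt I).
\]
Thus $I\le Cr^N(1+\sqrt I)$, that is,
\begin{equation}\label{eq:I}
I(r)\le Cr^{2N},\qquad r\ge r_0 .
\end{equation}

\step5 As $r$ runs over $[r_0,\infty)$, the curves $\Lambda$ cover $S\cap\{b\ge b_0\}$ except for a bounded set. On these curves $1\le\partial A/\partial r\le2$ and $r\le a+b$. Integrating \eqref{eq:I} against a large negative power of $r$, we find that $|F|^2(1+|\la|)^{-N}$ is integrable over $S\cap\{b\ge b_0\}$ for some $N$. In the rest of $S$ the function $F$ is polynomially bounded, by \eqref{eq:upper}. Outside $S$ we have Proposition \ref{pr:apriori}(a). Altogether,
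\[
\iint_{\bC}|F|^{1/2}(1+|\la|)^{-N}\,da\,db<\infty
\]
for some $N$. Since $|F|^{1/2}$ is subharmonic, $F$ is a polynomial. The theorem is proved.
\end{proof}

\section{Incompleteness theorem}

\begin{Theorem}
Let $V$ be admissible. Suppose that either $\Re c<0$ and $\alpha=0$, or $\Re c=0$, condition \eqref{eq:reg} holds and the integral in \eqref{eq:crit} converges. Then the closed span of the root functions of $\cL$ has infinite codimension in $L_2(\bR_+)$.
\end{Theorem}

\begin{proof}
We look for annihilators of the form $f(x)=\int_\Gamma E(\la)s(x,\la)\,d\la$, where $\Gamma$ bounds a region free of eigenvalues. In the first step we construct a harmonic function in a narrow, almost vertical strip. It is less than $M$ throughout the strip and less than $-M$ along a curve near the left edge. In the second step we use it to produce $E$. In the third we show that $f$ is an annihilator, and in the fourth that $f\ne0$.

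Convergence of the integral in \eqref{eq:crit} forces $\alpha=0$, so $\alpha=0$ in both cases. Put $v(t)=V(e^t)$ for $t\ge0$, and continue $v$ linearly to $t<0$ as a $C^1$ function. Then $v'(t)=\eps(e^t)$, $v''=o(v')$ and $v'=o(v)$ as $t\to+\infty$. If $c_0=0$, then $\int^\infty v'^2dt<\infty$ and $\nu\le-1$ in \eqref{eq:reg}, so $v'$ eventually decreases to zero. Therefore the function
\[
g=|v''|+\frac{v'^2}{1+|c_0|v}
\]
is $o(v')$ in both cases, and is integrable on $\bR_+$ if $c_0=0$.

\step1 Let $\zeta=t+i\theta$ with $|\theta|\le4$. Let $\delta>0$ be small and $K$ large. In this step $t$ is assumed large in terms of $\delta$ and $K$, and the constants in $O(\cdot)$ do not depend on $\delta$ or $K$. Put
\[
T(\zeta)=\int_0^\infty\frac{g(\xi)\,d\xi}{\cosh\delta(\zeta-\xi)},\qquad
B(\zeta)=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-(\zeta-\xi)^2}v(\xi)\,d\xi .
\]
Then $T(\zeta)=T(t)(1+O(\delta))$, $T(t)=o(v'(t))$, and $T(t)\ge e^{-2\delta t}$. Also
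\begin{equation}\label{eq:T}
\int_0^\infty e^{-|t-\xi|/2}|v''(\xi)|\,d\xi+\frac{v'(t)^2}{1+|c_0|v(t)}=O(T(t)).
\end{equation}
Convolution with the Gaussian reproduces linear functions. So Taylor's formula and \eqref{eq:T} give
\[
B(\zeta)=v(t)+i\theta v'(t)+O(T(t)),\qquad B'(\zeta)=v'(t)+O(T(t)).
\]

If $c_0=0$, then $T$ is integrable on $\bR_+$, and $\Im V$ is bounded in the sector $|\arg z|\le\pi/3$ by \eqref{eq:rv}. In this case let $a_1=3+\sup|\Im V|$, the supremum being over that sector. Define
\[
A(\zeta)=a_1+K\int_\zeta^{+\infty}T\quad\text{if }c_0=0,\qquad A(\zeta)=-K\int_0^\zeta T\quad\text{if }c_0<0 .
\]
In the second case $A=o(v)$. Put
\[
Z=A+iB,\qquad H=A-c_0B,\qquad\tau(t)=KT(t)/v'(t).
\]
Then $\tau\to0$, $H(t)\asymp1+|c_0|v(t)$, and $Z'(\zeta)=iv'(t)(1+o(1))$. In particular, $Z$ is univalent in a half-strip $t\ge t_0$, $|\theta|\le4$. At the point $\la=Z(\zeta)$ we have
\[
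b=v(t)+v'(t)\tau\big(-\theta+O(\delta+K^{-1})\big),\qquad\eta=H(t)+O(v'(t)).
\]
Likewise $H(\zeta)=H(t)+O(v'(t))$. By \eqref{eq:T}, the relative errors $v'/H$ are $O(\tau/K)$.

We compute $M$ at this point. For $\Delta\ge0$,
\[
\Im\sqrt{\eta+c\Delta}=\frac\Delta{2\sqrt\eta}+O(\Delta^2\eta^{-3/2}).
\]
Take $\Delta=b-V(y)$ and $t'=\log X$. The formula for $b$ gives $t'-t=\tau(-\theta+O(\delta+K^{-1}))$. By \eqref{eq:potter}, $\int_0^X\Delta^2dy=O(Xv'(t')^2)$. Integration by parts and \eqref{eq:T} give
\[
\int_0^X\Delta\,dy=\int_0^X\eps(y)\,dy=e^{t'}v'(t')-\int_0^{t'}e^\xi v''(\xi)\,d\xi+O(1)=X\big(v'(t)+O(T(t))\big).
\]
Therefore
\begin{equation}\label{eq:MZ}
M(Z(\zeta))=\fm(t)\big(1-\theta\tau+O(\delta+K^{-1})\tau\big),\qquad\fm(t):=\frac{e^tv'(t)}{2\sqrt{H(t)}} .
\end{equation}
We compare this with the holomorphic function
\begin{equation}\label{eq:U}
U(\zeta)=e^\zeta\,\frac{B'(\zeta)-\frac\pi2KT(\zeta)}{2\sqrt{H(\zeta)}}
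=\fm(t)e^{i\theta}\Big(1-\frac\pi2\tau+O(\delta+K^{-1})\tau\Big).
\end{equation}
Fix $\delta<1/8$ and $K$ so that the remainders in the brackets in \eqref{eq:MZ} and \eqref{eq:U} do not exceed $\tau/10$. Then $\Re U-M\le-\fm\tau$ for all $|\theta|\le4$. For $|\theta|\le1/10$ this follows from the terms of order $\tau$, and for the other $\theta$ from $\tau\to0$. At $\theta=\pi$ we get
\[
\Re U+M\le\fm\tau\Big(\frac\pi2-\pi+\frac15\Big)\le-\fm\tau .
\]
Since $\fm\tau\ge X^{1/2}$ for large $t$, we have proved that
\begin{equation}\label{eq:finger}
\Re U\le M-X^{1/2}\quad(|\theta|\le4),\qquad\Re U\le-M-X^{1/2}\quad(\theta=\pi).
\end{equation}

\step2 Every sufficiently high horizontal line meets the image of the half-strip in a segment. Along this segment, from left to right, $\theta$ decreases from $4$ to $-4$. Fix a large $b_1$. Let $\Omega$ be the closed set of points with $b\ge b_1$ that lie on the curve $\theta=\pi$ or to its right. Let $\Omega'\supset\Omega$ be the open set of points with $b>b_1-1$ that lie to the right of the curve $\theta=4$. Both sets are contained in $S$. The contour $\Gamma=\partial\Omega$ consists of a part $\Gamma_1$ of the curve $\theta=\pi$ and a horizontal ray $\Gamma_2$.

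Define a function $\varphi$ in $\Omega'$ as follows. It equals $\Re U\circ Z^{-1}$ where $0\le\theta<4$, equals $\max(\Re U\circ Z^{-1},0)$ where $-4\le\theta\le0$, and is zero further to the right. We have $\Re U>0$ near $\theta=0$, and $\Re U<0$ for $2\le|\theta|\le4$. Hence $\varphi$ is continuous and subharmonic. By \eqref{eq:finger} and \eqref{eq:Phi},
\begin{equation}\label{eq:phi}
\varphi\le M-C^{-1}\sqrt{X/|\la|}\quad\text{in }\Omega,\qquad\varphi\le-M-X^{1/2}\quad\text{on }\Gamma_1 .
\end{equation}

We use the following theorem of H\"ormander \cite[Theorem 4.4.4]{Ho}: for a continuous subharmonic function $\varphi$ in a plane domain there is a holomorphic function $E_0\not\equiv0$ in that domain with
\[
\iint|E_0|^2e^{-2\varphi}(1+|\la|^2)^{-3}\,da\,db<\infty .
\]
The disc of radius $X^{-2}$ about a point of $\Omega$ lies in $\Omega'$, and $\varphi$ has Lipschitz constant at most $X^{1+o(1)}$ in it. The mean value inequality therefore gives $|E_0|\le CP^Ne^\varphi$ in $\Omega$. For an arbitrary polynomial $p$ put $E(\la)=p(\la)e^{-\sqrt\la}E_0(\la)$. In $\Omega'$ we have $0<\arg\la\le\pi/2+o(1)$ as $b_1\to\infty$. Hence, with constants that may now depend on $p$,
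\begin{equation}\label{eq:Ebound}
|E(\la)|\le CP^N\exp\big(\varphi(\la)-\tfrac12|\la|^{1/2}\big),\qquad\la\in\Omega .
\end{equation}

\step3 For $\la\in\Omega'$ and $|\arg z|\le\pi/3$ we have $|\arg q(z)|\le7\pi/12$, and $|q(z)|\gtrsim\eps(|z|)$ when $|z|\ge1$. Indeed, if $c_0=0$, then $\Re q=a+\Im V(z)\ge1$ and $\eps$ is bounded. If $c_0<0$, then $\arg(-cV(z))\to\gamma-\pi\in(-\pi/2,0)$ as $z\to\infty$. So $|q|\asymp|\la|+|V(z)|$, and the bound on the argument follows.

Proposition \ref{pr:wkb} thus provides both solutions $y_\pm$ in $\Omega'$. Their Wronskian has modulus $\asymp|\la|^{1/2}$. Hence
\[
s=c_+(\la)y_++c_-(\la)y_-,
\]
where $c_\pm$ are holomorphic, bounded and nowhere zero. Since $y_-\in L_2$ and $c_+\ne0$, there are no eigenvalues in $\Omega$.

For $\mu\notin\Omega$ and $n=0,1,\dots$ put
\[
u_n(x)=\int_\Gamma\frac{E(\la)s(x,\la)}{(\la-\mu)^n}\,d\la,\qquad f=u_0 .
\]
For $x$ in a bounded interval, $s$ and $s'$ grow polynomially on $\Gamma_2$, and at most like $e^{C|\la|^{1/2}}$ on $\Gamma_1$. On $\Gamma_1$ the quantity $X$ grows faster than any power of $|\la|$. By \eqref{eq:phi} and \eqref{eq:Ebound}, the integrals converge and may be differentiated twice. So $u_n$ satisfies the boundary condition, and $l(u_n)-\mu u_n=u_{n-1}$ for $n\ge1$.

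We show that $u_n\in L_2$. Let $x$ be large, and split the integral into the terms containing $y_-$ and $y_+$. We claim that, on suitable contours, both integrands are bounded by
\begin{equation}\label{eq:integrand}
C(|\la|+x)^N\exp\Big(-C^{-1}\sqrt{x/|\la|}-\tfrac12|\la|^{1/2}\Big).
\end{equation}

For $y_-$ we keep the contour $\Gamma$. On $\Gamma_1$, \eqref{eq:phi} gives
\[
\varphi+\Phi(x,\la)\le-X^{1/2}-(M-\Phi(x,\la)).
\]
The first term on the right absorbs the powers of $X$, and it suffices when $x\le2X$. When $x\ge2X$ we use \eqref{eq:Phi} for the second term. On $\Gamma_2$ the quantities $\varphi$, $M$ and $X$ are bounded, and \eqref{eq:Phi} applies again.

For $y_+$ we replace $\Gamma$ by the boundary of $\Omega\cap\{b\ge V(x)\}$. Cauchy's theorem permits this, because the integrand decays as $a\to+\infty$ with $b$ bounded. On the new horizontal ray we have $X=x$ and $\Phi(x,\la)=M$, so the first inequality in \eqref{eq:phi} gives \eqref{eq:integrand}. On the remaining part of $\Gamma_1$ we have $X\ge x$ and $\Phi(x,\la)\ge0$, so the second inequality gives \eqref{eq:integrand}.

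Since $\sqrt{x/|\la|}+|\la|^{1/2}\ge x^{1/4}$, we conclude that $u_n(x)=O(\exp(-x^{1/4}/C))$. Hence $f=(\cL-\mu)^nu_n$ for every eigenvalue $\mu$ and every $n$. If $(\cL-\mu)^ny=0$, then $\int fy\,dx=\int u_n(\cL-\mu)^ny\,dx=0$. Thus $f$ is an annihilator.

\step4 Suppose that $f=0$. Then $u_1=0$ whenever $\mu\notin\Omega$ is not an eigenvalue. The Cauchy data of $u_1$ at zero show that
\[
\int_\Gamma\frac{E(\la)}{\la-\mu}\,d\la=0,\qquad\mu\notin\Omega .
\]
By the Sokhotski--Plemelj formulas, $E$ coincides inside $\Omega$ with its Cauchy integral over $\Gamma$. Hence $|E(\mu)|\le C/\dist(\mu,\Gamma)$.

Consider $E(Z(\zeta))$ in a half-strip $t\ge t_1$, $|\theta|\le\pi$. For $\theta\le2$ we use the last estimate, the distance to $\Gamma$ being $\gtrsim v'(t)$. For $2\le\theta\le\pi$ we use \eqref{eq:Ebound} and $\varphi\le0$. It follows that $e^{-N\zeta}E(Z(\zeta))$ is bounded for some $N$. A bounded holomorphic function in this half-strip is either identically zero, or the logarithm of its modulus is integrable over the edge with the weight $e^{-t/2}$. But on the edge $\theta=\pi$, \eqref{eq:phi} and \eqref{eq:Ebound} give
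\[
\log|E|\le-M+O(t)=-e^{t(1+o(1))}.
\]
Therefore $E\equiv0$, that is, $p=0$. The linear map $p\mapsto f$ is thus injective, and the space of annihilators is infinite-dimensional. The theorem is proved.
\end{proof}

\begin{Note}
The operator $-d^2/dx^2+cV(|x|)$ in $L_2(\bR)$ is the orthogonal sum of its restrictions to odd and to even functions. These are the Dirichlet and the Neumann operators \eqref{eq:L}. Hence both theorems, and in particular the criterion \eqref{eq:crit}, hold on the whole line as well.
\end{Note}

\end{document}
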